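\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bff}{\mathbf{f}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\large\textbf{A SHORT CLASSIFICATION OF CASAGRANDE--DRUEL\\ FANO 4-FOLDS WITH LEFSCHETZ DEFECT 2}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pastorino listed the Fano 4-folds with Lefschetz defect $\delta=2$ and Picard number $\rho\ge4$ given by the Casagrande--Druel construction, or \textbf{Construction A}. We give a short proof of this classification. When the base has defect at most 1, we show that the variety determines the data of the construction, up to one explicit involution. Counting families then reduces to counting integer vectors, and no tables of invariants are needed to tell the families apart. The proof also corrects the total: there are 147 families rather than 145.
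\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a smooth complex Fano variety. The curves contained in a prime divisor $B\subset X$ span a subspace $N_1(B,X)$ of $N_1(X)$, whose codimension we call $\delta(B)$. The maximum of the numbers $\delta(B)$ is Casagrande's \emph{Lefschetz defect} $\delta_X$. If $\delta_X\ge4$, then $X$ has a del Pezzo surface as a factor \cite{Cas12}, and the varieties with $\delta_X=3$ are described in \cite{CRS22}. For the structure theory when $\delta_X=2$, see \cite{Cas26}.

Many examples with $\delta=2$ come from a construction of Casagrande and Druel \cite{CD15}, named Construction A in \cite{Pas25}. One takes a $\PP^1$-bundle over a variety $Z$, with two disjoint sections, and blows up a smooth irreducible hypersurface of one of the sections. The resulting Fano 4-folds with $\delta=2$ were listed by Secci \cite{Sec23} for $\rho=3$, and by Pastorino \cite{Pas25} for $\rho\ge4$. We prove the latter classification in the following form.

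\begin{theorem}\label{main}
Construction A gives exactly 147 families of smooth Fano 4-folds with $\delta=2$ and $\rho\ge4$. There are 95 with $\rho=4$, 51 with $\rho=5$, and one with $\rho=6$, namely $\Bl_2\PP^2\times\Bl_2\PP^2$. Furthermore:
\begin{itemize}
\item 44 families are toric: 25 with $\rho=4$, 18 with $\rho=5$ and one with $\rho=6$;
\item 94 families are neither toric nor products: 66 with $\rho=4$ and 28 with $\rho=5$.
\end{itemize}
\end{theorem}

The count in \cite[Theorem 1.4]{Pas25} is $145=94+50+1$, and it has to be corrected. One family with $\rho=5$ is missing there, and two toric families with $\rho=4$ are counted as one (Remarks \ref{missing} and \ref{merged}). We recall the total 147 from the abstract of another version of \cite{Pas25}, which we have not been able to consult, so we claim no priority for that number.

The proof in \cite{Pas25} writes out the constructions one at a time and computes their Chern and Hodge numbers. Coincidences are then settled by comparison with Batyrev's list of toric 4-folds, or by geometric arguments that are mostly left to the reader. The equality $\delta=2$ is deduced from the results on $\delta\ge3$.

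We replace these steps by a uniqueness statement, Theorem \ref{unique}. It rests on one observation: a free rational curve in $Z$ has anticanonical degree at least 2, so the general fiber of any second conic bundle on $X$ misses both sections of the first. Since the construction persists under small deformations, families correspond to numerical types of data, modulo an involution. These types are counted by a product formula. The defect is computed directly.

Several ingredients are borrowed. The equation of the conic bundle, and the Fano criterion with its proof, are from \cite[\S2]{CDFKM23}. The selection of the bases through a ray of length at least 2, the iterated construction over $\PP^2$, and the test for being toric are ideas of \cite[\S\S5, 8]{Pas25}. We include proofs of all of these. Like \cite{Pas25}, we rely on the classification of Fano 3-folds (Theorem \ref{threefolds}). We assume no result of \cite{Pas25} and no classification of 4-folds.

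\paragraph{Structure of the paper.} Section \ref{secA} describes the construction. Section \ref{secU} treats its uniqueness and its deformations, in any dimension. Section \ref{secP} reduces the case of 4-folds to a count. Sections \ref{sec6}, \ref{sec5} and \ref{sec4} prove Theorem \ref{main} for $\rho\ge6$, $\rho=5$ and $\rho=4$.

\paragraph{Notation and conventions.} The ground field is $\mathbb C$, and projective bundles parametrize quotients. A \emph{family} is an equivalence class for deformation through smooth Fano varieties. It is \emph{toric}, or a \emph{product}, if one of its members is. Families of Fano 3-folds carry their Mori--Mukai numbers. We write $Q$ for the smooth quadric 3-fold and $\Bl_2\PP^2$ for the plane blown up at two points. On $\FF_1$, the pull-back of a line is $\bl$ and the class of the ruling is $\bff$.

\section{Construction A}\label{secA}
\subsection{Setting}
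A \emph{datum} consists of a smooth projective variety $Z$ (the \emph{base}), a smooth irreducible hypersurface $A=\{s=0\}\subset Z$, and divisor classes $D_1,D_2$ with $D_1+D_2\sim A$. Construction A produces the blow-up $X$ of $Y=\PP_Z(\OO\oplus\OO(D_1))$ along the copy of $A$ in the section with normal bundle $\OO(D_1)$. In particular $\rho_X=\rho_Z+2$.

As in \cite[Remark 2.2]{CDFKM23}, we view $X$ as the conic bundle
\begin{equation}\label{conic}
X=\{x_1x_2=s\,x_0^2\}\subset\PP_Z(\mathcal V),\qquad \mathcal V=\OO\oplus\OO(-D_1)\oplus\OO(-D_2),
\end{equation}
where $x_0,x_1,x_2$ are the coordinates given by the three summands. To see this, note that $(x_0:x_1)=(x_2:sx_0)$ defines a morphism from this hypersurface to $\PP_Z(\OO\oplus\OO(-D_1))\simeq Y$. It is an isomorphism over the chart where $x_0/x_1$ is finite. Over the chart where $u=x_1/x_0$ is finite, it is the blow-up $\{ux_2=sx_0\}$ of $\{u=s=0\}$. Since \eqref{conic} is symmetric, we regard the pair $\{D_1,D_2\}$ as unordered.

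Let $\phi\colon X\to Z$ be the projection. For $i=1,2$, let $G_i$ be the section on which only $x_i$ is nonzero. These sections are disjoint, and $\{x_0=0\}=G_1+G_2$. The divisor $\phi^{-1}(A)$ has two components $E_1,E_2$, numbered so that $E_i$ meets $G_i$. They are $\PP^1$-bundles over $A$ and meet along a common section. The exceptional divisor of $X\to Y$ is $E_2$. If $e_i$ is the class of a fiber of $E_i\to A$, then $e_1,e_2$ is a basis of $\ker\phi_*$, and
\[
G_i\cdot e_i=1,\quad E_i\cdot e_i=-1,\qquad G_i\cdot e_j=0,\quad E_i\cdot e_j=1\quad(i\ne j).
\]
By adjunction, $-K_{X/Z}$ is the restriction of the tautological class. Therefore
\begin{equation}\label{K}
-K_X\sim\phi^*(-K_Z)+G_1+G_2,\qquad G_i|_{G_i}\sim-D_i,\qquad \phi_*\OO(-K_{X/Z})=\mathcal V.
\end{equation}

\begin{remark}\label{recover}
The morphism $\phi$ determines the datum. Indeed $A$ is its discriminant, and $\{D_1,D_2\}$ is recovered from $\mathcal V$ by the Krull--Schmidt theorem. Note also that a prime divisor of $X$ not dominating $Z$ is either $E_1$, or $E_2$, or the pull-back of a prime divisor of $Z$.
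\end{remark}

\subsection{The Fano condition and the Lefschetz defect}
\begin{proposition}[{\cite[Proposition 2.3]{CDFKM23}}]\label{fano}
The variety $X$ is Fano if and only if $-K_Z$, $-K_Z-D_1$ and $-K_Z-D_2$ are ample.
\end{proposition}
\begin{proof}
If the three classes are ample, then so is $\mathcal V(-K_Z)$, whose tautological class restricts to $-K_X$. Conversely, let $X$ be Fano. Restricting $-K_X$ to $G_i$ and to $E_1\cap E_2$ shows that $-K_Z-D_i$ and $-K_Z|_A$ are ample. So $-2K_Z\sim L+A$ with $L$ ample. For small $\varepsilon>0$, the class $-2K_Z-\varepsilon L$ is nonnegative both on curves in $A$ and on curves not in $A$. Hence $-K_Z$ is ample.
\end{proof}

\emph{From now on, all data are assumed to satisfy these conditions.}

\begin{remark}\label{degone}
If $C\subset Z$ is a curve with $-K_Z\cdot C=1$, then $D_i\cdot C\le0$ for $i=1,2$, and so $A\cdot C\le0$. This has two consequences.
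\begin{itemize}
\item[(i)] $\NE(Z)$ has an extremal ray of length at least 2, because $A$ is positive on some extremal ray.
\item[(ii)] Let $C_1,\dots,C_m$ be curves of anticanonical degree 1 whose sum is numerically equivalent to a curve not contained in $A$. Then $D_i\cdot C_j=0$ for all $i,j$, because these numbers are nonpositive and their sum is nonnegative.
\end{itemize}
\end{remark}

\begin{lemma}\label{defect}
We have $\delta_X\ge\max\{2,\delta_Z\}$. Suppose that $\delta_Z\le2$, and that every prime divisor $B\subset Z$ with $\delta(B)=2$ meets $A$ and is different from $A$. Then $\delta_X=2$. In particular, $\delta_X=2$ whenever $\delta_Z\le1$.
\end{lemma}
\begin{proof}
Let $P\subset X$ be a prime divisor. If $P$ dominates $Z$, then $N_1(P,X)$ surjects onto $N_1(Z)$. So $\delta(P)\le2$, with equality for $P=G_1$. Otherwise $B=\phi(P)$ is a prime divisor, and
\[
\delta(P)=\delta(B)+2-\dim\bigl(N_1(P,X)\cap\ker\phi_*\bigr).
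\]
The last dimension is 1 or 2. It equals 2 if $B\neq A$ meets $A$, since $P$ then contains a whole reducible fiber.
\end{proof}

\section{Uniqueness of the construction}\label{secU}
\begin{lemma}\label{free}
Let $\psi\colon V\to W$ be a surjective morphism of smooth projective varieties such that $-K_V\sim\psi^*(-K_W)+B_1+B_2$, with $B_1,B_2$ effective. Let $F\simeq\PP^1$ be a general fiber of a conic bundle structure on $V$. If $\psi$ does not contract $F$, then $B_1\cdot F=B_2\cdot F=0$.
\end{lemma}
\begin{proof}
The curves $\psi(F)$ cover a dense subset of $W$, so the nonconstant map $\psi|_F$ is free \cite[II.3.10]{Kol96}. Thus $-K_W\cdot\psi_*F\ge2=-K_V\cdot F$. Since $B_i\cdot F\ge0$, both numbers vanish.
\end{proof}

\subsection{Split data}\label{secsplit}
We call a datum \emph{split} if there is a $\PP^1$-bundle $p\colon Z\to S$ with two disjoint sections, one of which is $A$. Call the other one $B$. Then $Z=\PP_S(\OO\oplus\OO(N))$, where $N=A|_A$, and
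\[
B|_B\sim-N,\qquad -K_Z\sim p^*(-K_S)+A+B.
\]
By Lemma \ref{free}, $p$ is the only $\PP^1$-bundle structure on $Z$ on whose fibers $A$ has positive degree. On a fiber of $p$, the degrees of $D_1$ and $D_2$ are at most 1 and add up to 1. We number them so that $D_1$ has degree 1. Then $D_2\sim p^*N'$ for a class $N'$ on $S$, and the datum is described by the triple $(S,N,N')$.

Put $Z'=\PP_S(\OO\oplus\OO(N'))$, and let $A'\subset Z'$ be the section with normal bundle $\OO(N')$. Since $\PP_Z(\OO\oplus\OO(D_2))=Z\times_SZ'$, we have
\[
X=\Bl_{A\times_SA'}(Z\times_SZ').
\]
The exceptional divisor is $E_1$, and $G_1$ is the strict transform of $Z\times_SA'$. This description is symmetric in $N$ and $N'$. So $X$ also arises from the split datum $(S,N',N)$, which we call the \emph{mirror} datum. Its conic bundle $X\to Z'$ contracts $e_1$ and the fibers of $p$ in $G_1\simeq Z$.

\begin{theorem}\label{unique}
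Let $X$ be a Fano variety arising from a datum whose base satisfies $\delta_Z\le1$. Then any datum giving $X$ is isomorphic to this one, or else this one is split and the other is isomorphic to its mirror.
\end{theorem}
\begin{proof}
We use primes for the objects attached to the second datum. Let $F'\equiv e_1'+e_2'$ be a general fiber of $\phi'\colon X\to Z'$. If $\phi$ contracts $F'$, then it contracts $e_1'$ and $e_2'$. In that case $\ker\phi_*=\ker\phi'_*$, the two contractions coincide, and Remark \ref{recover} applies.

Otherwise Lemma \ref{free} and \eqref{K} give $G_1\cdot F'=G_2\cdot F'=0$. Hence each $G_i$ is $E_1'$, $E_2'$, or a pull-back from $Z'$.

Suppose that both are pull-backs. Then $G_i\cdot e_j'=0$ for all $i,j$, so the plane spanned by $e_1',e_2'$ meets $\ker\phi_*$ trivially. Thus $\phi_*e_1'$ and $\phi_*e_2'$ are independent effective classes. Their sum is the class of a fiber of the morphism $Z\simeq G_1\to T:=\phi'(G_1)$. This morphism therefore contracts both, and $\rho_T\le\rho_Z-2$. It also has the section $G_1\cap G_1'$, which is a prime divisor of $Z$ isomorphic to $T$. We get $\delta_Z\ge2$, a contradiction.

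After renumbering, we may therefore assume $G_1=E_2'$. Since $G_2$ is disjoint from $G_1$ and $E_1'$ is not, $G_2$ is a pull-back. Hence $G_1\cdot e_1'=1$ and $G_2\cdot e_1'=0$. As $-K_X\cdot e_1'=1$, formula \eqref{K} shows that $\phi$ contracts $e_1'$, and then $e_1'=e_1$. So $E_1'$ is covered by curves on which $E_1$ is negative, which gives $E_1'=E_1$.

Now $Z\simeq G_1=E_2'$ is a $\PP^1$-bundle with the disjoint sections $E_2'\cap G_2'$ and $E_2'\cap E_1'=G_1\cap E_1$. The latter corresponds to $A$, so the first datum is split. Its numbering is the one chosen above, because $D_1$ has degree $-G_1\cdot e_2'=1$ on the fibers. Finally, $\phi'$ and the conic bundle of the mirror both contract $e_1'$ and $e_2'$, so they coincide.
\end{proof}

\subsection{Deformations}
The next argument is an instance of the stability theorems of Kodaira \cite{Kod63} and Horikawa \cite{Hor76}.

\begin{proposition}\label{deform}
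If a Fano variety $X$ arises from a datum, then the general member of its family arises from a deformation of that datum.
\end{proposition}
\begin{proof}
A Fano variety $V$ has $H^2(T_V)=0$ by Nakano vanishing. So the family of $X$ is parametrized by a smooth connected, hence irreducible, open subset $T$ of a Hilbert scheme. Let $\mathcal X\to T$ be the universal family, with $\mathcal X_0=X$. It is enough to extend the datum over an \'etale neighborhood of $0$, so we replace $T$ by such neighborhoods freely.

Let $L$ be the pull-back to $X$ of a very ample line bundle on $Z$. Since $H^2(\OO_X)=H^1(L)=0$, it extends to a relatively globally generated line bundle $\mathcal L$ on $\mathcal X$. By Kodaira vanishing, the nonnegative powers of $\mathcal L$ have no higher cohomology on the fibers. So their direct images are locally free and commute with base change. Taking $\operatorname{Proj}$, we get a flat family $\mathcal Z\to T$ with $\mathcal Z_0=Z$, and a morphism $\Phi\colon\mathcal X\to\mathcal Z$ extending $\phi$. After shrinking $T$, the family $\mathcal Z$ is smooth and $\Phi$ is a flat family of reduced conics in a $\PP^2$-bundle, as these are open conditions.

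By Proposition \ref{fano} and Kodaira vanishing, $H^1(\mathcal N_{G_i/X})=H^1(Z,-D_i)=0$. Hence $G_1,G_2$ extend to disjoint sections of $\Phi$. In the plane of each conic, consider the tangent lines at the two marked points and the line joining these points. Over $Z$ they are the three coordinate lines, so after shrinking $T$ they form a triangle everywhere. This splits the $\PP^2$-bundle. In the resulting coordinates, $\mathcal X$ has an equation $g\,x_1x_2=\tilde s\,x_0^2$. The coefficient $g$ vanishes nowhere, because the conics are reduced. This is an equation of the form \eqref{conic}, and the fibers of $\{\tilde s=0\}\to T$ are smooth and connected near $0$.
\end{proof}

\section{Preliminaries on the four-dimensional case}\label{secP}
\subsection{The bases}
We use the following parts of the classification of Fano 3-folds.

\begin{theorem}\label{threefolds}
Let $Z$ be a smooth Fano 3-fold with an extremal ray of length at least 2.
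\begin{itemize}
\item[(a)] If $\rho_Z=2$, then $Z$ is in the upper part of Table \ref{bases} \cite{MM81}.
\item[(b)] If $\rho_Z\ge3$, then $Z$ is a $\PP^1$-bundle over a del Pezzo surface $S$, or the blow-up of a smooth 3-fold at a point \cite{Mor82,MM81}.
\item[(c)] In the first case of (b), either $\rho_Z=3$ and $Z$ is in the lower part of Table \ref{bases}, or $\rho_Z\ge4$ and $Z\simeq S\times\PP^1$ \cite{SW90}.
\item[(d)] In the second case of (b), $Z$ is the blow-up of $\PP^3$ along a smooth plane curve of degree at most 3 and a point outside its plane \cite{BCW02}. In particular $\rho_Z=3$.
\end{itemize}
\end{theorem}

By Remark \ref{degone}(i), this applies to the base of every datum giving a 4-fold with $\rho\ge4$. We also recall that the toric Fano 3-folds with $\rho=2,3$ are \#2-33 to \#2-36 and \#3-25 to \#3-31 (see \cite{Bat99}).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
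\resizebox{\textwidth}{!}{%
\begin{tabular}{|c|l|c|c|c||c|c|}
\hline
\# & $Z$ & $H_i$ & $(\ell_i)$ & non-nef prime divisors & nef & non-nef\\
\hline\hline
2-18 & double cover of $\PP^2\times\PP^1$, branch $(2,2)$ & $*$ & $(2,1)$ & none & 2 & 0\\
2-24 & divisor $(1,2)$ in $\PP^2\times\PP^2$ & $*$ & $(2,1)$ & none & 2 & 0\\
2-25 & $\PP^3$ blown up in an elliptic quartic & $h,\,2h-E$ & $(2,1)$ & $(2,-1)$ & 2 & 1\\
2-27 & $\PP^3$ blown up in a twisted cubic & $h,\,2h-E$ & $(2,1)$ & $(2,-1)$ & 2 & 1\\
2-29 & $Q$ blown up in a conic & $h,\,h-E$ & $(2,1)$ & $(1,-1)$ & 2 & 2\\
2-30 & $\PP^3$ blown up in a conic & $h,\,2h-E$ & $(2,1)$ & $(2,-1),\ (-1,1)$ & 2 & 1\\
2-31 & $Q$ blown up in a line & $h,\,h-E$ & $(2,1)$ & $(1,-1)$ & 2 & 2\\
2-32 & divisor $(1,1)$ in $\PP^2\times\PP^2$ & $*$ & $(2,2)$ & none & 9 & 0\\
2-33 & $\PP^3$ blown up in a line & $h,\,h-E$ & $(3,1)$ & $(1,-1)$ & 6 & 4\\
2-34 & $\PP^2\times\PP^1$ & $*$ & $(3,2)$ & none & 37 & 0\\
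2-35 & $\PP_{\PP^2}(\OO\oplus\OO(1))$ & $\xi,\,h$ & $(2,2)$ & $(1,-1)$ & 15 & 4\\
2-36 & $\PP_{\PP^2}(\OO\oplus\OO(2))$ & $\xi,\,h$ & $(2,1)$ & $(1,-2)$ & 2 & 3\\
\hline
\multicolumn{5}{|r||}{total for $\rho_Z=2$} & 83 & 18\\
\hline\hline
3-17 & divisor $(1,1,1)$ in $\PP^2\times\PP^1\times\PP^1$ & $*$ & $(2,1,1)$ & $(1,1,-1),\ (1,-1,1)$ & 2 & 0\\
3-24 & $(1,1,0)\cap(0,1,1)$ in $\PP^2\times\PP^2\times\PP^1$ & $*$ & $(2,1,1)$ & $(0,1,-1),\ (1,-1,1)$ & 2 & 0\\
3-25 & $\PP_{\PP^1\times\PP^1}(\OO(1,0)\oplus\OO(0,1))$ & $\xi,\,h_1,\,h_2$ & $(2,1,1)$ & $(1,-1,0),\ (1,0,-1)$ & 2 & 2\\
3-27 & $\PP^1\times\PP^1\times\PP^1$ & $*$ & $(2,2,2)$ & none & 22 & 0\\
3-28 & $\PP^1\times\FF_1$ & $h,\,\bl,\,\bff$ & $(2,2,1)$ & $(0,1,-1)$ & 13 & 6\\
3-30 & $\PP_{\FF_1}(\OO\oplus\OO(\bl))$ & $\xi,\,\bl,\,\bff$ & $(2,1,1)$ & $(1,-1,0),\ (0,1,-1)$ & 2 & 2\\
3-31 & $\PP_{\PP^1\times\PP^1}(\OO\oplus\OO(1,1))$ & $\xi,\,h_1,\,h_2$ & $(2,1,1)$ & $(1,-1,-1)$ & 2 & 3\\
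\hline
\multicolumn{5}{|r||}{total for $\rho_Z=3$} & 45 & 13\\
\hline
\end{tabular}}
\caption{The bases. Here $h,h_i$ are pull-backs of hyperplane classes, $E$ is the exceptional divisor and $\xi$ is the tautological class. The sign $*$ stands for the hyperplane classes of the factors. The last two columns count the types with $A$ nef and with $A$ not nef (Lemma \ref{count}).}
\label{bases}
\end{table}

The middle columns of the table are read off from the descriptions. The classes $H_i$ are base-point-free and form a basis of $\Pic Z$, in which we take coordinates. Adjunction gives $-K_Z=\sum\ell_iH_i$. For each $j$, the class $\sum_{i\ne j}H_i$ defines either a fibration or a birational contraction of one of the listed smooth divisors. So the $H_i$ span the nef cone. A prime divisor that is not nef contains the locus of an extremal ray, so it is one of those listed.

By Bertini's theorem, a nonzero nef class has a smooth irreducible member, with one exception: the classes $mH_i$, where $m\ge2$ and $H_i$ defines a fibration over $\PP^1$. These have none.

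Every base in the table has $\delta_Z\le1$. This is clear if $\rho_Z=2$. If $\rho_Z=3$, then $Z$ is a $\PP^1$-bundle over a surface of Picard number 2. A prime divisor $B$ either dominates that surface or is the preimage of a curve, and in both cases $\dim N_1(B,Z)\ge2$. By Lemma \ref{defect}, \emph{all the 4-folds obtained from these bases have $\delta=2$.}

\subsection{Types and families}
Consider a datum whose base is in Table \ref{bases}. Its \emph{type} is the row of the table together with the unordered pair of coordinate vectors of $D_1,D_2$. We take this pair up to the \emph{symmetries} that permute equal factors in the description of $Z$. These are all permutations of the coordinates for \#2-32 and \#3-27, and the exchange of the last two coordinates for \#3-17, \#3-25 and \#3-31. By Proposition \ref{fano}, a pair of integer vectors $\{d,d'\}$ occurs if and only if
\begin{equation}\label{list}
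d_i<\ell_i\text{ and }d_i'<\ell_i\text{ for all }i,\quad\text{and }d+d'\text{ is the class of a smooth prime divisor.}
\end{equation}

A type is \emph{split} if it is the type of a split datum. The base is then toric, so it is the only variety in its row, and the symmetries come from automorphisms. Thus the type determines $(Z,\{D_1,D_2\})$ up to isomorphism. By \S\ref{secsplit}, this in turn determines $p$, $N=p_*(A^2)$ and $N'$. So split types correspond to isomorphism classes of triples $(S,N,N')$, and taking the mirror is an involution on them.

\begin{proposition}\label{types}
The data of a given type yield a single family of 4-folds. Two distinct types yield the same family if and only if they are split and are mirrors of each other.
\end{proposition}
\begin{proof}
In each row, $Z$ varies in an irreducible parameter space. The divisor $A$ varies in an open subset of a linear system of constant dimension: this follows from Kodaira vanishing if $A$ is nef, and the system is a point otherwise. This proves the first claim.

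The nef cone is locally constant in smooth families of Fano varieties \cite{Wis09}. So an isomorphism or a deformation of bases can only permute the $H_i$, and it preserves the $\ell_i$ and the numerical dimensions of the $H_i$. Such a permutation is a symmetry, because in \#2-35, \#3-24, \#3-28 and \#3-30 the two classes with equal $\ell_i$ have different numerical dimensions. Hence the type is invariant under isomorphism and deformation.

If two types yield the same family, then by Proposition \ref{deform} its general member arises from data of both types. We conclude by Theorem \ref{unique}. The converse was seen in \S\ref{secsplit}.
\end{proof}

\subsection{Counting types}
Let $\Omega$ be a finite set with an involution. The involution acts on the multisets of size $m$ in $\Omega$. The number of orbits is half the sum of the number of multisets and the number of invariant ones. We need four cases:
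\begin{equation}\label{orbits}
\begin{array}{l|cc}
&m=2&m=3\\ \hline
|\Omega|=6,\text{ two fixed points}&(21+5)/2=13&(56+8)/2=32\\
|\Omega|=3,\text{ one fixed point}&(6+2)/2=4&(10+2)/2=6
\end{array}
\end{equation}

\begin{lemma}\label{count}
The numbers of types are those in the last two columns of Table \ref{bases}.
\end{lemma}
\begin{proof}
Fix the class $(a_i)$ of $A$. The inequalities in \eqref{list} say that $a_i-\ell_i<d_i<\ell_i$. At most one solution has $d=d'$. So the number of unordered pairs is
\begin{equation}\label{formula}
\Bigl\lceil\tfrac12\prod_i(2\ell_i-1-a_i)\Bigr\rceil
\end{equation}
if all factors are positive, and it is zero otherwise.

For $A$ not nef, \eqref{formula} gives the last column directly, except in two rows where a symmetry matters. In \#3-25 it exchanges the two divisors. In \#3-31 the four pairs are those containing a vector $(0,b,c)$ with $b,c\in\{0,-1\}$, and they give three types.

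Now let $A$ be nef. Wherever $\ell_i=1$ we have $a_i=d_i=d_i'=0$, so we delete these coordinates. The remaining vector $(\ell_i)$ is one of the following.
\begin{itemize}
\item $(2)$ or $(3)$. Summing \eqref{formula} over $a_1\ge1$ gives $1+1=2$ and $2+2+1+1=6$, respectively.
\item $(2,2)$, in \#2-35 and \#3-28. Over all $a_i\ge0$, the products add up to $6\cdot6$, and four of them are odd. This gives 20 pairs. Removing the 5 with $A=0$ leaves 15. For \#3-28 we also remove the 2 with $A=(2,0)$, which leaves 13.
\item $(3,2)$, in \#2-34. In the same way there are $(15\cdot6+6)/2=48$ pairs. We remove the 8 with $A=0$ and the 3 with $A=(0,2)$, which leaves 37.
\item $(2,2)$ or $(2,2,2)$, in \#2-32 and \#3-27. Each $(d_i,d_i')$ lies in
\[
\Omega=\{(0,0),(1,-1),(-1,1),(1,0),(0,1),(1,1)\},
\]
and the first three elements are those with $a_i=0$. Up to symmetry, a pair $\{d,d'\}$ is a multiset in $\Omega$ modulo the exchange of the two entries. We apply \eqref{orbits} and remove $A=0$, and for \#3-27 also $A=(0,0,2)$. This gives $13-4=9$ and $32-6-4=22$.\qedhere
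\end{itemize}
\end{proof}

\begin{lemma}\label{splitcount}
For $\rho_Z=2$ there are 16 split types, and they give 10 families. For $\rho_Z=3$ there are 27, and they give 17 families.
\end{lemma}
\begin{proof}
A divisor on $\PP_S(\OO\oplus\OO(N))$ that is positive on the fibers is ample if and only if it is ample on both sections $A$ and $B$. By Proposition \ref{fano}, a triple $(S,N,N')$ therefore occurs exactly when the six classes
\[
-K_S\pm N,\qquad -K_S\pm N-N',\qquad -K_S+N',\qquad -K_S-N+N'
\]
are ample. Let $k,n,n'$ be the degrees of $-K_S,N,N'$ on a curve. The six classes are positive on that curve if and only if $(n,n')$ belongs to
\[
\Sigma_k=\{(n,n')\in\mathbb Z^2:\ n,n'>-k,\quad n+n'<k,\quad |n-n'|<k\}.
\]
Up to the exchange of $n$ and $n'$, the elements are:
\begin{itemize}
\item in $\Sigma_1$: $(0,0)$;
\item in $\Sigma_2$: $(n,n)$ and $(n,n+1)$ for $n=-1,0$;
\item in $\Sigma_3$: $(n,n)$ for $-2\le n\le1$, and $(n,n+1)$, $(n,n+2)$ for $-2\le n\le0$.
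\end{itemize}
The surface $S$ is $\PP^2$, $\FF_1$ or $\PP^1\times\PP^1$. Its cone of curves is spanned by an integral basis with anticanonical degrees $(3)$, $(2,1)$ or $(2,2)$, respectively. So $\PP^2$ gives 16 triples in 10 orbits of the mirror involution, and $\FF_1$ gives 6 triples in 4 orbits. On $\PP^1\times\PP^1$, an isomorphism class of triples is a multiset of size 2 in $\Sigma_2$. By \eqref{orbits} there are 21 of them, in 13 orbits.
\end{proof}

\subsection{Toric families and products}
\begin{lemma}\label{toric}
The family given by a datum is toric if and only if, for some deformation of the datum, $Z$ is toric and $A$ is torus-invariant. The types giving toric families are the split ones and 15 others, all of which have $\rho_Z=2$.
\end{lemma}
\begin{proof}
If $Z$ is toric and $A$ is invariant, then $X$ is the blow-up of a toric variety along an invariant subvariety. Conversely, smooth toric Fano varieties are locally rigid \cite{BB96}. So by Proposition \ref{deform}, a toric member of the family arises from a deformation of the datum. Every contraction of a toric variety is toric, so the base is toric and the discriminant is invariant.

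Split data satisfy the criterion. On the toric bases of Table \ref{bases}, the invariant prime divisors that are not one of two disjoint sections of a $\PP^1$-bundle are:
\begin{itemize}
\item those of class $(1,0)$ or $(1,-1)$ on \#2-33, $(1,0)$ on \#2-34, and $(0,1)$ on \#2-35;
\item those of class $(0,1)$ on \#2-33 and $(0,0,1)$ on \#3-28, and the preimages of invariant curves in \#2-36, \#3-25, \#3-30 and \#3-31.
\end{itemize}
By \eqref{formula}, the first group gives $2+4+6+3=15$ types. The second gives none, since each of its classes has $a_i=\ell_i=1$ for some $i$.
\end{proof}

\begin{lemma}\label{products}
Construction A gives 4 non-toric product families of Fano 4-folds with $\rho=4$, and 5 with $\rho=5$.
\end{lemma}
\begin{proof}
If one member of a family of Fano varieties is a product, then all are \cite{Li18}. So let $X=V\times W$ arise from a datum. Since $\NE(X)=\NE(V)+\NE(W)$, the morphism $\phi$ is a product of two contractions. Its fibers are curves, so one of the two, say that of $W$, is an isomorphism. Thus $Z=Z_0\times W$, and by Remark \ref{recover} the datum is pulled back from $Z_0$. Conversely, such data give products.

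If $Z_0=\PP^1$, then $A$ is a fiber and the datum is split, so the family is toric. Otherwise $W=\PP^1$, and $Z_0$ is $\PP^2$, $\FF_1$ or $\PP^1\times\PP^1$. We apply \eqref{formula} on $Z_0$ and discard the classes of invariant curves. On $\PP^2$, the degrees $2,3,4$ give $2+1+1$ types. On $\FF_1$, the class $2\bl$ gives one. On $\PP^1\times\PP^1$, the bidegrees $(1,1),(1,2),(2,2)$ give $2+1+1$. These types are not split, so their families are distinct.
\end{proof}

\section{The 4-folds with $\rho\ge6$ and $\delta=2$}\label{sec6}
\begin{theorem}\label{rho6}
Construction A gives exactly one Fano 4-fold with $\rho\ge6$ and $\delta=2$, the toric variety $\Bl_2\PP^2\times\Bl_2\PP^2$.
\end{theorem}
\begin{proof}
By Theorem \ref{threefolds}, $Z=S\times\PP^1$ with $\rho_S\ge3$. A prime divisor $B\subset Z$ either dominates $S$, and then $\delta(B)\le1$, or has the form $C\times\PP^1$, and then $\delta(B)=\rho_S-1$. Lemma \ref{defect} gives $\delta_Z\le2$, so $S=\Bl_2\PP^2$.

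The three $(-1)$-curves of $S$ span $N_1(S)$, and their sum is the class of a general line. By Remark \ref{degone}(ii), the classes $D_1,D_2$ are pulled back from $\PP^1$. Hence $A=S\times\{\mathrm{pt}\}$, the degrees of the $D_i$ are 0 and 1, and $X=S\times\Bl_2\PP^2$. This variety has $\delta=2$ by Lemma \ref{defect}, since $A$ meets every divisor $C\times\PP^1$.
\end{proof}

\section{The 4-folds with $\rho=5$ and $\delta=2$}\label{sec5}
\begin{theorem}\label{rho5}
Construction A gives 51 families of Fano 4-folds with $\rho=5$, all with $\delta=2$. Of these, 18 are toric, and 28 are neither toric nor products.
\end{theorem}
\begin{proof}
The bases in Table \ref{bases} carry $45+13=58$ types. By Proposition \ref{types} and Lemma \ref{splitcount}, they give $58-27+17=48$ families, all with $\delta=2$.

It remains to treat the bases in Theorem \ref{threefolds}(d). Projection from the blown-up point gives a conic bundle $\psi\colon Z\to\PP^2$. It is itself an instance of Construction A, with discriminant a smooth curve $\Gamma$ of degree $a$, and with divisors of degrees $(c_1,c_2)=(1,a-1)$. We apply Remark \ref{degone}(ii) to the two components of a singular fiber of $\psi$, and get $D_i=\psi^*\OO(c_i')$ for some integers $c_i'$. So $A=\psi^*\Gamma'$ for a curve $\Gamma'$ of degree $a'=c_1'+c_2'\ge1$. By \eqref{conic}, $A$ is smooth and irreducible exactly when $\Gamma'$ is smooth and transverse to $\Gamma$.

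The class $-K_Z-D_i$ is the restriction of the tautological class of
\[
\OO(3-c_i')\oplus\OO(3-c_i'-c_1)\oplus\OO(3-c_i'-c_2).
\]
Its ampleness on the two sections of $\psi$ requires $c_i'+c_j\le2$ for all $i,j$. Since $\max c_j\ge1$ and $\max c_i'\ge1$, both maxima equal 1. Thus $a,a'\in\{1,2\}$ and $\{c_1',c_2'\}=\{1,a'-1\}$. Conversely, for these values the displayed bundle is ample, so $X$ is Fano. A prime divisor $B\subset Z$ with $\delta(B)=2$ has $\dim N_1(B,Z)=1$, so $\psi$ cannot map it onto a curve. It therefore dominates $\PP^2$, and Lemma \ref{defect} gives $\delta_X=2$.

The equation \eqref{conic} of $X$ is pulled back from $\PP^2$. Hence $X=Z\times_{\PP^2}Z'$, where $Z'$ is built from $\Gamma'$ as $Z$ is from $\Gamma$. So the family depends only on the unordered pair $\{a,a'\}$. The topological Euler characteristic is
\[
\chi(X)=2\chi(Z)+\chi(A)=2\cdot8+(4+aa'),
\]
and it distinguishes the three pairs.

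The base $Z$ belongs to \#3-26 if $a=1$, and to \#3-19 if $a=2$. Neither family is in Table \ref{bases}. On the other hand, by Theorem \ref{unique}, a 4-fold with one base in the table has all its bases there. By Proposition \ref{deform}, the three families are thus different from the previous 48, and the total is 51.

The family $\{1,1\}$ is toric. The other two have the non-toric base \#3-19. By Lemmas \ref{splitcount} and \ref{toric}, there are $17+1=18$ toric families. By Lemma \ref{products}, $51-18-5=28$ families are neither toric nor products.
\end{proof}

\begin{remark}\label{missing}
The family missing from \cite[\S11.1]{Pas25} has $Z=\PP^1\times\FF_1$ and $\{D_1,D_2\}=\{h,\bl\}$. For $A\sim h+\bl$, only the pair $\{0,A\}$ is listed there. The omission can be checked without Theorem \ref{unique}. From \eqref{K},
\[
K_X^4=\sum_{i=1}^2\sum_{j=0}^3(-K_Z)^{3-j}(-K_Z-D_i)^{j}=(48+40+32+24)+(48+36+26+18)=272,
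\]
and this degree does not occur in the list for $\rho=5$ in \cite[Appendix A]{Pas25}.
\end{remark}

\section{The 4-folds with $\rho=4$ and $\delta=2$}\label{sec4}
\begin{theorem}\label{rho4}
Construction A gives 95 families of Fano 4-folds with $\rho=4$, all with $\delta=2$. Of these, 25 are toric, and 66 are neither toric nor products.
\end{theorem}
\begin{proof}
All bases are in Table \ref{bases}, so $\delta=2$ and there are $83+18=101$ types. By Proposition \ref{types} and Lemma \ref{splitcount}, they give $101-16+10=95$ families. By Lemma \ref{toric}, $10+15=25$ are toric. By Lemma \ref{products}, $95-25-4=66$ are neither toric nor products.
\end{proof}

Theorems \ref{rho6}, \ref{rho5} and \ref{rho4} together prove Theorem \ref{main}.

\begin{remark}\label{merged}
On the base \#2-35 with $A\sim h$, the pairs $\{0,h\}$ and $\{\xi,h-\xi\}$ are distinct types and are not split. So they give distinct toric families. They share all the invariants computed in \cite[\S12]{Pas25}, where both are identified with Batyrev's variety $I_8$. Correspondingly, the variety $I_{11}$ of \cite{Bat99} is the only one among $I_1,\dots,I_{15}$ that does not appear in \cite{Pas25}.
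\end{remark}

\end{document}
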